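\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ar}{A^r_{L,E}}
\newcommand{\Bi}{B^I_{L,E}}
\newcommand{\Tn}{\{T_1/\rho_1,\dots,T_n/\rho_n\}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
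\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Regularity and Excellence of Extended Robba Rings]{A Short Proof of Regularity and Excellence for Extended Robba Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Wear's theorem that Tate algebras over the extended Robba rings are regular and excellent, and we remove the restrictions on the radii. The main simplification is in the Nullstellensatz, which we deduce from one division algorithm and prime avoidance.
\end{abstract}

\maketitle

\section{Introduction}

The Fargues--Fontaine curve \cite{FF} gives a geometric form to much of $p$-adic Hodge theory. Its adic version is glued from the spectra of the extended Robba rings $\Bi$. These rings and their integral counterparts $\Ar$ are completions of rings of Witt vectors over a perfect valued field $L$. They behave like the rings of functions on a closed annulus and a closed disc, with a uniformizer of the local field $E$ as the coordinate.

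Kedlaya proved that Tate algebras over these rings are noetherian, and asked whether they are regular and excellent \cite[Remark 4.13]{Ked}. Wear answered this under a rationality condition on the radii, by combining a relative Nullstellensatz with a Jacobian criterion \cite[Corollaries 8.10 and 9.15]{Wea}. Kedlaya and Mikami later pointed out that his proof of the Nullstellensatz is incorrect, and supplied a substitute \cite[\S 3]{KM}. Their argument develops Weierstrass preparation and Noether normalization over a general Tate ring, reduces to rational localizations of the base, and treats those using the results of Fargues and Scholze on classical points, which rest on diamonds.

In this paper we prove that $\Ar\Tn$ and $\Bi\Tn$ are regular and excellent for all $r$, $I$ and $\rho_1,\dots,\rho_n$, with $E$ of either characteristic (Theorem \ref{main} and Corollary \ref{mainB}). We use no Weierstrass theory, Noether normalization, affinoid algebras or perfectoid spaces, and we do not assume the noetherian property. Apart from the construction of the rings and textbook commutative algebra, we quote only Kunz's theorem on $F$-finite rings and Berkovich's formula for the spectral radius.

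The step that we believe to be new is the proof of the Nullstellensatz. Give the residue field $K$ of a maximal ideal its quotient norm. An element of the unit ball which is not a zerodivisor on the associated graded ring acts on $K$ as an isometry. Since $K$ is a field, it is then a unit of the unit ball. By prime avoidance, this forces the reduction of $K$ to have dimension zero.

Here is the plan. After fixing notation in Section \ref{rings}, we give a form of Kedlaya's division algorithm in Section \ref{division} and deduce the Nullstellensatz for rational radii in Section \ref{nullsec}. Regularity and a bound on Jacobian ranks follow in Section \ref{regsec}. In Section \ref{radii} we extend these two statements to all radii by enlarging the value group of $L$. Section \ref{excsec} deduces excellence by the Jacobian method of Mizutani and Nomura, as in \cite{Wea}, but without the passage to the generic fibre and the induction on the base used there.

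\section{The extended Robba rings}\label{rings}

Let $E$ be a complete discretely valued field with uniformizer $\varpi$ and finite residue field $\Fq$ of characteristic $p$. (In \cite{Ked,Wea} the residue field is said to contain $\Fq$; this is corrected to equality in \cite[\S 3]{KM}.) Let $L\supseteq\Fq$ be a perfect field, complete for a nonarchimedean absolute value, with valuation ring $\mathfrak{o}_L$ and residue field $k$. The elements of the ring $W(L)_E$ of ramified Witt vectors have unique expansions $\sum_{i\geq0}\varpi^i[x_i]$ with \emph{digits} $x_i\in L$. Those with digits in $\mathfrak{o}_L$ form the subring $W(\mathfrak{o}_L)_E$. If $E$ has characteristic $p$, then $W(L)_E=L[[\varpi]]$.

\begin{definition}
Let $A_{L,E}\subseteq W(L)_E$ be the subring of elements with bounded digits, and put $B_{L,E}=A_{L,E}[1/\varpi]$. For $0<r<1$, the formula
\[
\Big|\sum_i\varpi^i[x_i]\Big|_r=\max_i|x_i|r^i
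\]
defines a multiplicative norm on $B_{L,E}$. The completion $\Ar$ of $A_{L,E}$ for this norm is the subring of $W(L)_E$ on which $|x_i|r^i\to0$; see \cite[Lemma 2.3, Definition 2.4]{Ked}. For $I=[s,r]\subset(0,1)$, let $\Bi$ be the completion of $B_{L,E}$ for $\max\{|\cdot|_s,|\cdot|_r\}$.

For a Banach ring $B$, let $B\Tn$ be the ring of power series $\sum b_\beta T^\beta$ with $|b_\beta|\rho^\beta\to0$, normed by $\max|b_\beta|\rho^\beta$.
\end{definition}

\begin{remark}
We index by the radius. Wear's norm $H(0,r)$ is our $|\cdot|_{r/p}$, and Kedlaya's $\lambda_t$ is the $t$th power of $|\cdot|_{p^{-1/t}}$. Under either convention, the rings $\Ar\Tn$ and $\Bi\{T_1,\dots,T_n\}$ are among those defined here.
\end{remark}

From now on, fix $r$ and $\rho_1,\dots,\rho_n>0$, and write
\[
A=\Ar,\qquad R=A\Tn,\qquad T_0=\varpi,\qquad\rho_0=r.
\]
Each $f\in R$ has a unique expansion
\[
f=\sum_{\alpha\in\N^{n+1}}[f_\alpha]T^\alpha,\qquad f_\alpha\in L,\quad|f_\alpha|\rho^\alpha\to0,
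\]
and $|f|=\max|f_\alpha|\rho^\alpha$. Multiplication by a \emph{term} $[c]T^\beta$ is computed term by term. Addition is computed term by term up to a small error:
\begin{equation}\label{carry}
\big|(f\pm g)_\alpha-(f_\alpha\pm g_\alpha)\big|\,\rho^\alpha\leq r\max\{|f|,|g|\}.
\end{equation}
It suffices to check this for $x,y\in A$. The $i$th digit of $x\pm y$ differs from $x_i\pm y_i$ by the $i$th digit of $\sum_{j<i}\varpi^j([x_j]\pm[y_j])$. This sum lies in $[c]W(\mathfrak{o}_L)_E$, where $c$ has the largest norm among the $x_j,y_j$ with $j<i$. So the difference has norm at most $|c|$, and $|c|r^i\leq r\max\{|x|,|y|\}$.

\section{Division}\label{division}

Kedlaya uses Euclidean division in $A$ followed by a Gr\"obner basis argument over $A$ \cite[Lemmas 2.8 and 3.8]{Ked}. Treating $\varpi$ as one of the variables merges the two. We borrow the binary counter below from the proof of \cite[Lemma 8.7]{Wea}. Division is used in the same way to attain quotient norms in \cite[\S 1.1]{Xia}.

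\begin{definition}
Give $\N^{n+1}$ the graded lexicographic order $\prec$. The \emph{leading index} $\lead(f)$ of a nonzero $f\in R$ is the largest $\alpha$ with $|f_\alpha|\rho^\alpha=|f|$, and the corresponding term is the \emph{leading term}. By \eqref{carry}, adding an element of smaller norm does not change the leading index.

If $\lead(f)=\beta+\lead(g)$ with $\beta\in\N^{n+1}$, there is a unique $c\in L^\times$ such that $[c]T^\beta g$ and $f$ have the same leading term, and hence the same norm. Replacing $f$ by $f-[c]T^\beta g$ is a \emph{division step} by $g$. It does not increase the norm.
\end{definition}

\begin{lemma}\label{converge}
Let $G$ be a finite set of nonzero elements of $R$. Every infinite sequence $f^{(0)},f^{(1)},\dots$ obtained by successive division steps by elements of $G$ tends to $0$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in[r,1)$ such that $|g_\alpha|\rho^\alpha\leq\epsilon|g|$ for all $g\in G$ and $\alpha\succ\lead(g)$. Suppose that $|f^{(j)}|$ decreases to $\delta>0$. After dropping finitely many steps, we have $\epsilon|f^{(j)}|<\delta$ for all $j$. Let $S_j$ be the finite set of indices of the terms of $f^{(j)}$ of norm at least $\delta$. By \eqref{carry} and the choice of $\epsilon$, the index $\lead(f^{(j)})$ lies in $S_j$ but not in $S_{j+1}$, and the two sets agree at all larger indices. Let $\nu(\alpha)$ be the number of indices preceding $\alpha$. Then the nonnegative integers $\sum_{\alpha\in S_j}2^{\nu(\alpha)}$ decrease strictly, which is impossible.
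\end{proof}

\begin{prop}\label{div}
Let $J$ be an ideal of $R$, and let $\Lambda$ be the set of leading indices of its nonzero elements.
\begin{enumerate}
\item There are nonzero $g_1,\dots,g_m\in J$ such that every $f\in J$ can be written as $\sum h_ig_i$ with $|h_i||g_i|\leq|f|$. In particular, $R$ is noetherian.
\item Every coset of $J$ contains an element of least norm. In particular, $J$ is closed.
\item If $\Lambda$ has finite complement, then the $T^\alpha$ with $\alpha\notin\Lambda$ span $R/J$ over $A$.
\end{enumerate}
\end{prop}

\begin{proof}
By Dickson's lemma, there are $g_1,\dots,g_m\in J$ with $\Lambda=\bigcup_i(\lead(g_i)+\N^{n+1})$. Given $f\in R$, perform division steps by the $g_i$ for as long as possible. By Lemma \ref{converge} we can sum the steps, and we obtain
\[
f=\sum h_ig_i+f',\qquad|h_i||g_i|\leq|f|,\qquad f'=0\ \text{ or }\ \lead(f')\notin\Lambda.
\]
If $f\in J$ then $f'\in J$, so $f'=0$. This proves (1). In general $f'$ has least norm in its coset, since any $g\in J$ with $|f'-g|<|f'|$ would give $\lead(f')=\lead(g)\in\Lambda$. This proves (2).

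For (3), perform in addition a division step by $1$ whenever the leading index is outside $\Lambda$. The process now reaches $0$ or tends to $0$. Summing gives $f=\sum h_ig_i+\sum_{\alpha\notin\Lambda}a_\alpha T^\alpha$ with $a_\alpha\in A$.
\end{proof}

When $n=0$ one $g_i$ suffices, so $A$ is a principal ideal domain. It is not a field, since $A/(\varpi)=L$.

\section{The Nullstellensatz}\label{nullsec}

In this section and the next we impose the condition on the radii that appears in \cite[Theorem 8.3]{Wea}.

\begin{hypothesis}\label{rational}
There are an integer $e\geq1$ and $c_0,\dots,c_n\in L^\times$ with $|c_i|\rho_i^e=1$ for $0\leq i\leq n$.
\end{hypothesis}

For a normed ring $B$ and $t>0$, put
\[
\gr_tB=\{b\in B:|b|\leq t\}/\{b\in B:|b|<t\}.
\]
These are modules over the ring $\gr_1B$, as in Temkin's graded reduction \cite{Tem}. We will apply this construction to the quotient norm, not the spectral norm.

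\begin{theorem}\label{null}
Assume Hypothesis \ref{rational}, and let $\fm$ be a maximal ideal of $R$. Then $R/\fm^2$ is spanned over $A$ by finitely many monomials. In particular, $R/\fm$ is finite over $A$, so $\fm\cap A$ is a maximal ideal of $A$.
\end{theorem}

\begin{proof}
By \eqref{carry}, the map $c\mapsto[c]$ induces a ring homomorphism $k\to\gr_1R$. Extend it to $P=k[X_0,\dots,X_n]$ by sending $X_i$ to the class of $[c_i]T_i^e$. The $P$-module $\gr_tR$ is generated by the terms $[c]T^\alpha$ of norm $t$ with all $\alpha_i<e$, and one term for each such $\alpha$ suffices. So it is finitely generated, and it vanishes for $t$ outside finitely many cosets of $|L^\times|$.

Give $K=R/\fm$ the quotient norm $\|\cdot\|$. By Proposition \ref{div}(2), the maps $\gr_tR\to\gr_tK$ are surjective. For $c\in L^\times$, multiplication by $[c]$ identifies $\gr_tK$ with $\gr_{|c|t}K$. Thus the $\gr_tK$ are finitely generated $P$-modules in finitely many isomorphism classes, and the set $\Sigma$ of all their associated primes is finite.

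Let $\fn\notin\Sigma$ be a maximal ideal of $P$. By prime avoidance, some $F\in\fn$ acts injectively on every $\gr_tK$. Lift the image of $F$ in $\gr_1K$ to an element $f\in K$. The injectivity says that
\[
\|fu\|=\|u\|\qquad(u\in K).
\]
In particular $f\neq0$. As $K$ is a field, we may take $u=f^{-1}$ to get $\|f^{-1}\|=\|1\|\leq1$. So $F$ becomes a unit in $\gr_1K$, and by Nakayama's lemma $\fn$ is not in the support of $\gr_1K$.

The kernel of $P\to\gr_1K$ therefore lies in only finitely many maximal ideals. By Hilbert's Nullstellensatz it has finite codimension over $k$, so it contains a monic polynomial $F_i(X_i)$ for each $i$. This means that $F_i(X_i)$ has the same class in $\gr_1R$ as some $g_i\in\fm$. Then $g_i^2\in\fm^2$ has the class of $F_i(X_i)^2$, so its leading index is that of $T_i^{2e\deg F_i}$. As this holds for $i=0,\dots,n$, Proposition \ref{div}(3) applies to $\fm^2$.
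\end{proof}

\section{Regularity and derivations}\label{regsec}

We draw two consequences of the Nullstellensatz. The first is proved as for classical Tate algebras, by comparison with the polynomial ring.

\begin{prop}\label{regular}
Assume Hypothesis \ref{rational}. Let $\fm$ be a maximal ideal of $R$, and write $\fm\cap A=(\xi)$. Then $R_\fm$ is regular of dimension $n+1$, and $\xi$ is part of a regular system of parameters. Consequently $R/\fq R$ is regular for every prime $\fq$ of $A$.
\end{prop}

\begin{proof}
By Theorem \ref{null}, the ring $A[T_1,\dots,T_n]$ surjects onto $R/\fm^2$. The preimage of $\fm$ corresponds to a maximal ideal of a polynomial ring over the field $A/(\xi)$, so it is generated by $\xi$ and $n$ further elements. These span $\fm/\fm^2$. It remains to show that $\hgt\fm\geq n+1$.

For $0\leq i\leq n$, put $R_i=A\{T_1/\rho_1,\dots,T_i/\rho_i\}$ and $\fm_i=\fm\cap R_i$. Being closed, the ideal $\fm_iR$ is the whole kernel of $R\to(R_i/\fm_i)[[T_{i+1},\dots,T_n]]$, so it is prime. The chain
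\[
0\subset\fm_0R\subset\dots\subset\fm_nR=\fm
\]
is strict, because $\xi\neq0$ and, by Theorem \ref{null}, $\fm_{i+1}$ contains a monic polynomial in $T_{i+1}$ over $A$.

For the last assertion, note that $\fq R\subseteq\fm$ forces $\fq=0$ or $\fq=(\xi)$.
\end{proof}

\begin{definition}
Write $\partial_i=\partial/\partial T_i$ for $1\leq i\leq n$; these are $A$-linear derivations of $R$. For a prime $\fp$ of $R$ with residue field $\kappa(\fp)$, let $\rk\fp$ be the dimension of the subspace of $\kappa(\fp)^n$ spanned by the vectors $(\partial_1f,\dots,\partial_nf)$ with $f\in\fp$. By the Leibniz rule, it suffices to let $f$ run over generators of $\fp$.
\end{definition}

The next argument is a variant of \cite[Theorems 98 and 100]{Mat1} and \cite[Proposition 9.10]{Wea}. It allows the chosen maximal ideal to have residue characteristic $p$.

\begin{prop}\label{rank}
Assume Hypothesis \ref{rational}. Let $\fp$ be a prime of $R$ with $p\notin\fp$, and put $\fq=\fp\cap A$. Then $\rk\fp\geq\hgt(\fp/\fq R)$.
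\end{prop}

\begin{proof}
Put $h=\hgt(\fp/\fq R)$. Choose a maximal ideal $\fm\supseteq\fp$, write $\fm\cap A=(\xi)$, and let $S=(R/\fp)_\fm$, a local domain of characteristic $0$. By Proposition \ref{regular}, either $\fq=0$ and $\dim S=n+1-h$, or $\fq=(\xi)$ and $\dim S=n-h$. In both cases $S/\xi S$ has dimension $d=n-h$. Lift a system of parameters of it to $x_1,\dots,x_d\in\fm$.

Suppose that $\rk\fp<h$. For $a_1,\dots,a_n\in\kappa(\fp)$, consider the derivation $D=\sum a_i\partial_i\colon R\to\kappa(\fp)$. The conditions $D\fp=0$ and $Dx_1=\dots=Dx_d=0$ form a linear system in the $a_i$ of rank less than $h+d=n$. Take a nonzero solution and clear denominators. We obtain an $A$-linear derivation $D\colon S\to S$ which kills the $x_j$, and which is nonzero because $DT_i=a_i$.

Extend $D$ continuously to the $\fm$-adic completion $\widehat S$. Its kernel $S_0$ is a closed subring, so it contains the image of
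\[
\widehat{A_{(\xi)}}[[Y_1,\dots,Y_d]]\longrightarrow\widehat S,\qquad Y_j\longmapsto x_j.
\]
The ring $S/(\xi,x_1,\dots,x_d)$ is artinian, and its residue field is finite over $A/(\xi)$ by Theorem \ref{null}. So the displayed map is finite, by Nakayama's lemma for complete rings \cite[Theorem 8.4]{Mat2}.

Given $y\in S$, we can therefore choose a nonzero polynomial $F$ over $S_0$ of least degree with $F(y)=0$. By flatness, the nonzero elements of $S$, including the nonzero integers, are not zerodivisors in $\widehat S$. Hence $F'\neq0$, and $F'(y)\neq0$ by minimality. Now $F'(y)\,Dy=0$ and $Dy\in S$ force $Dy=0$. This contradicts $D\neq0$.
\end{proof}

\section{Arbitrary radii}\label{radii}

We now drop Hypothesis \ref{rational}. To do so we use a perfect version of Berkovich's extension of the value group \cite[\S 2.1]{Ber}; compare Ducros's work on the excellence of affinoid algebras with arbitrary radii \cite{Duc}.

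\begin{definition}
Regard the multiplicative group $\R_{>0}$ as a $\Q$-vector space, and let $\Gamma$ be a complement to the span of $|L^\times|$. For a Banach ring $B$, let $B\{\Gamma\}$ be the ring of sums $\sum_{\gamma\in\Gamma}b_\gamma z_\gamma$ with $|b_\gamma|\gamma\to0$, where $z_\gamma z_{\gamma'}=z_{\gamma\gamma'}$, normed by $\max|b_\gamma|\gamma$. If the norm of $B$ is multiplicative then so is this one, by Gauss's lemma for the ordered group $\Gamma$.
\end{definition}

Put $L'=L\{\Gamma\}$. The nonzero terms of an element of $L'$ have distinct norms, so a geometric series shows that $L'$ is a field. It is complete and perfect, and every positive real number has a power in $|L'^\times|$. Let $A'$ and $R'$ be the rings $A$ and $R$ formed with $L'$ in place of $L$. Then $R'$ satisfies Hypothesis \ref{rational}.

\begin{lemma}\label{expand}
Sending $z_\gamma$ to $[z_\gamma]$ defines an isometric isomorphism $\phi\colon R\{\Gamma\}\to R'$. In particular, taking $n=0$, we have $A\{\Gamma\}\cong A'$.
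\end{lemma}

\begin{proof}
For $x=\sum c_\gamma z_\gamma\in L'$ we have $|[x]-\sum[c_\gamma z_\gamma]|\leq r|x|$. To see this, split $x$ into finitely many terms and a tail of norm at most $r|x|$, and apply \eqref{carry} repeatedly. So the norm-preserving bijection of sets
\[
\psi\colon R\{\Gamma\}\to R',\qquad\sum_{\alpha,\gamma}[c_{\alpha,\gamma}]T^\alpha z_\gamma\longmapsto\sum_\alpha\Big[\sum_\gamma c_{\alpha,\gamma}z_\gamma\Big]T^\alpha
\]
satisfies $|\phi(f)-\psi(f)|\leq r|f|$. As $r<1$, the homomorphism $\phi$ is an isometry, and it is surjective by successive approximation.
\end{proof}

Ideals of $R'$ are closed by Proposition \ref{div}(2). It follows that for every ideal $J$ of $R$,
\begin{equation}\label{coeff}
JR'=\Big\{\sum b_\gamma z_\gamma\in R\{\Gamma\}:b_\gamma\in J\text{ for all }\gamma\Big\}.
\end{equation}

\begin{lemma}\label{flat}
The map $R\to R'$ is faithfully flat, and $\fp R'$ is prime for every prime $\fp$ of $R$.
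\end{lemma}

\begin{proof}
For an ideal $J$ and an element $f$ of $R$, multiplication by $f$ embeds $R/(J:f)$ in $R/J$. By \eqref{coeff} this map stays injective after tensoring with $R'$, so $\Tor_1^R(R/J,R')$ surjects onto $\Tor_1^R(R/(J,f),R')$. By induction on the number of generators of $J$, all these groups vanish. Thus $R'$ is flat, and it is faithfully flat because $JR'\cap R=J$.

Now let $u,v\in R'\setminus\fp R'$. Choose a coefficient of each outside $\fp$, and let $f\in R\setminus\fp$ be their product. Apply Proposition \ref{div}(1) to $(\fp,f)$, and write the generators as $g_i\equiv b_if\pmod\fp$. For $w\in R/\fp$, any representative $g$ of $fw$ equals $\sum h_ig_i$ with $|h_i|\leq|g|/|g_i|$, and then $w=\sum h_ib_i$ in the domain $R/\fp$. So the quotient norm satisfies $\|w\|\leq M\|fw\|$ with $M=\max|b_i|/|g_i|$. Hence $\lim_j\|f^j\|^{1/j}\geq1/M>0$.

In a nonzero commutative Banach ring, this limit is the maximum of the values at $f$ of the bounded multiplicative seminorms \cite[Theorem 1.3.1]{Ber}. So there is a bounded homomorphism from $R/\fp$ to a complete valued field $H$ which does not kill $f$. The induced map from $R'=R\{\Gamma\}$ to the domain $H\{\Gamma\}$ kills $\fp R'$, but kills neither $u$ nor $v$. Therefore $uv\notin\fp R'$.
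\end{proof}

\begin{prop}\label{allradii}
The following hold for all radii.
\begin{enumerate}
\item For every prime $\fq$ of $A$, the ring $R/\fq R$ is regular.
\item For every prime $\fp$ of $R$ with $p\notin\fp$, we have $\rk\fp\geq\hgt(\fp/\fq R)$, where $\fq=\fp\cap A$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{flat}, the ideal $\fq A'$ is prime and $R/\fq R\to R'/\fq R'$ is faithfully flat. The target is regular by Proposition \ref{regular}, hence so is the source \cite[Theorem 23.7]{Mat2}.

In (2), the prime $\fp R'$ meets $R$ in $\fp$ and meets $A'$ in $\fq A'$, by \eqref{coeff}. Since generators of $\fp$ also generate $\fp R'$, Proposition \ref{rank} and going down give
\[
\rk\fp=\rk\fp R'\geq\hgt(\fp R'/\fq R')\geq\hgt(\fp/\fq R).\qedhere
\]
\end{proof}

\section{Excellence}\label{excsec}

Regular rings are universally catenary. So by \cite[\S 34 and Theorem 73]{Mat1}, a regular ring $R$ is excellent if and only if every prime $\fp$ satisfies the following two conditions.
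\begin{enumerate}
\item[(G)] For every prime $\fm\supseteq\fp$, the ring $\widehat{R_\fm}\otimes_R\kappa(\fp)$ is geometrically regular over $\kappa(\fp)$.
\item[(J)] Every finite purely inseparable extension of $\kappa(\fp)$ is the fraction field of a finite $R/\fp$-subalgebra whose regular locus contains a nonempty open set.
\end{enumerate}
Both conditions depend only on $R/\fp$, and they hold if $R/\fp$ is excellent. In characteristic $0$ we check them by the argument of Mizutani and Nomura \cite[Theorem 101]{Mat1}, which rests on the easy half of the Jacobian criterion.

\begin{lemma}\label{jacobian}
Let $(Q,\fn)$ be a regular local ring, and let $f_1,\dots,f_h\in\fn$. Suppose that $\det(D_if_j)$ is a unit for some derivations $D_1,\dots,D_h$ of $Q$. Then the $f_j$ are part of a regular system of parameters, so $Q/(f_1,\dots,f_h)$ is regular.
\end{lemma}

\begin{proof}
Each $D_i$ induces a linear form on $\fn/\fn^2$, and these forms show that the classes of the $f_j$ are linearly independent.
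\end{proof}

\begin{theorem}\label{main}
For all $r\in(0,1)$, $n\geq0$ and $\rho_1,\dots,\rho_n>0$, the ring $R=\Ar\Tn$ is regular and excellent.
\end{theorem}

\begin{proof}
Regularity is Proposition \ref{allradii}(1) with $\fq=0$. We check (G) and (J) for a prime $\fp$.

Suppose first that $p\in\fp$. If $E$ has characteristic $p$, then $R=L\{T_0/\rho_0,\dots,T_n/\rho_n\}$. Otherwise $\varpi\in\fp$ and $R/(\varpi)=L\Tn$. As $L$ is perfect, in both cases $R/\fp$ is spanned over its subring of $p$th powers by the monomials with exponents less than $p$. A noetherian ring of characteristic $p$ which is finite over its $p$th powers is excellent \cite[Theorem 2.5]{Kun}, so (G) and (J) hold.

Suppose now that $p\notin\fp$, so that $\kappa(\fp)$ has characteristic $0$. Put $\overline R=R/(\fp\cap A)R$ and $h=\hgt\fp\overline R$. By Proposition \ref{allradii}, the ring $\overline R$ is regular, and there are $f_1,\dots,f_h\in\fp$ such that some $h\times h$ minor $\Delta$ of $(\partial_if_j)$ is not in $\fp$. The $\partial_i$ act on $\overline R$, so by Lemma \ref{jacobian} the $f_j$ generate the maximal ideal of $\overline R_\fp$. Hence they generate $\fp\overline R[1/g]$ for some multiple $g\notin\fp$ of $\Delta$.

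Let $Q$ be either $\overline R$ or the completion of $\overline R_\fm$ for a prime $\fm\supseteq\fp$. Then $Q$ is regular and the $\partial_i$ extend to it. Applying Lemma \ref{jacobian} at each prime of $Q[1/g]$ containing $\fp$, we see that $(Q/\fp Q)[1/g]$ is regular. For the first choice of $Q$ this gives (J). For the second, it shows that the localization $\widehat{R_\fm}\otimes_R\kappa(\fp)$ is regular, which in characteristic $0$ is (G).
\end{proof}

\begin{corollary}\label{mainB}
For all $I=[s,r]\subset(0,1)$, $n\geq0$ and $\rho_1,\dots,\rho_n>0$, the ring $\Bi\Tn$ is regular and excellent. All its quotients are excellent, including the rings \'etale over $\Bi$ of \cite[Hypothesis 7.1]{Wea}.
\end{corollary}

\begin{proof}
We use a variant of the presentation in \cite[Lemma 4.9]{Ked}. Let
\[
Q=R\{U/s^{-1}\}/(\varpi U-1),
\]
which is a Banach ring by Proposition \ref{div}(2). Since $|\cdot|_s\leq|\cdot|_r$ on $A_{L,E}$, sending $U$ to $\varpi^{-1}$ defines a map $Q\to\Bi\Tn$ which does not increase norms. The natural map $B_{L,E}=A_{L,E}[1/\varpi]\to Q$ does not increase norms either, because the image of $\sum\varpi^i[x_i]$ is represented by
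\[
\sum_{i\geq0}\varpi^i[x_i]+\sum_{i<0}U^{-i}[x_i].
\]
So it extends to a map $\Bi\Tn\to Q$. The two maps are inverse on dense subrings, hence inverse.

By Theorem \ref{main}, the ring $R\{U/s^{-1}\}$ is regular and excellent, and excellence passes to quotients. The derivative of $\varpi U-1$ with respect to $U$ is $\varpi$, which lies in no prime containing $\varpi U-1$. So $Q$ is regular by Lemma \ref{jacobian}.
\end{proof}

\begin{remark}
Wear uses Kunz's theorem when $E$ has characteristic $p$ \cite[Remark 9.1]{Wea}, and otherwise uses an axiomatic criterion for $\Q$-algebras \cite[Theorem 9.14]{Wea}. We have argued one prime at a time for two reasons. First, $p$ is not a unit in $\Ar$, so primes of residue characteristic $p$ occur even when $E$ has characteristic $0$. Second, that criterion needs a further assumption on the base ring. With no variables it would make every regular domain containing $\Q$ excellent, contrary to \cite[Appendix, Example 7]{Nag}.
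\end{remark}

\end{document}
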